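\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, hyperref}

\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}

\title{Monotonicity of Avoidance Coupling by Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feldheim proved that if $k$ simple random walks on $K_{N-1}$ can be coupled so that they move in turn and never collide, then the same is possible on $K_N$. We give a proof which involves no calculation. His coupling always leaves one vertex empty, and we let this vertex perform a simple random walk. A bijection then shows that each walker is exchangeable with the empty vertex, and so performs a simple random walk too. The partially ordered version of the theorem follows in a few more lines.
\end{abstract}

\section{Introduction}

Write $K_N$ for the complete graph on $[N]=\{1,\dots,N\}$, where $N\ge2$. A \emph{walk} on $K_N$ is a sequence of vertices in which consecutive terms differ. A \emph{simple random walk} is a Markov chain, indexed by $\Z$, which jumps at each step to a uniformly chosen other vertex.

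Random maps $U_t:[k]\to[N]$, $t\in\Z$, form a \emph{simple avoidance coupling} (SAC) of $k$ walks on $K_N$ if
\begin{equation}\label{eq:srw}
U(j):=(U_t(j))_{t\in\Z}\ \text{ is a simple random walk for each } j\in[k],
\end{equation}
and, almost surely,
\begin{equation}\label{eq:avoid}
U_t(i)\ne U_t(j)\quad\text{and}\quad U_t(i)\ne U_{t-1}(j)\qquad\text{for all } t\in\Z \text{ and } i<j.
\end{equation}
Thus in every round the walkers move in the order $1,\dots,k$, and none of them steps onto an occupied vertex.

These couplings were introduced by Angel, Holroyd, Martin, Wilson and Winkler \cite{AHMWW}, who left open whether their existence is monotone in $N$. Feldheim \cite{F} showed that it is. The purpose of this note is to give a simpler proof of his theorem.

\begin{thm}[Feldheim]\label{thm:mono}
If $K_{N-1}$ admits a SAC of $k$ walks, then so does $K_N$.
\end{thm}

By \cite[Theorem 6.1]{AHMWW}, for every $d\ge0$ there is a SAC of $2^d$ walks on $K_{2^{d+1}+1}$.\footnote{Time is one-sided in \cite{AHMWW}. Shifting the starting time to $-\infty$ and taking a subsequential limit in law gives a coupling indexed by $\Z$.} Given $N\ge3$, choose $d$ with $2^{d+1}<N\le 2^{d+2}$, apply Theorem~\ref{thm:mono} repeatedly and discard surplus walkers. As in \cite{F}, this gives the following bound, which is trivial for $N=2$.

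\begin{thm}[Feldheim]\label{thm:quarter}
For every $N\ge2$, the graph $K_N$ admits a SAC of $\lceil N/4\rceil$ walks.
\end{thm}

Theorem~\ref{thm:mono} is proved in Section~\ref{sec:ext}, without appeal to any earlier result. In Section~\ref{sec:posac} we deduce its analogue for walkers whose order may vary between rounds.

\subsection{Comparison with the original proof}

The coupling we use is Feldheim's, up to the initial labelling of the vertices. He transports a SAC on $K_{N-1}$ to $K_N$ by a sequence of random permutations, each differing from the last by a transposition. He also observes that the unused vertex performs a simple random walk, and employs it as an additional walker in the partially ordered setting.

What is new is the proof of \eqref{eq:srw}, which is the main part of his argument. In \cite{F} one sets up a stationary Markov chain on the symmetric group and conditions on the joint history of this chain and of one walker. The probability of each possible next step is then evaluated by splitting into cases. We replace all of this by one observation: \emph{a walker and the unused vertex form a uniformly chosen pair of walks which never meet and never swap places}. This description is symmetric in the two walks, so they have the same law. No conditioning is needed, no transition probability is computed, and the law of the permutations plays no role.

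\section{Background}

On the complete graph with loops, monotonicity was proved in \cite[Theorem 5.1]{AHMWW}. There the positions of a walker are independent, so one may overwrite some of them by the new vertex, using a thinned independent copy of the coupling to decide which. Without loops the positions are dependent, and overwriting them in this way distorts the law of the walk. To our knowledge, Feldheim's has been the only proof in the loopless case.

The largest size of a SAC on $K_N$ lies between the bound of Theorem~\ref{thm:quarter} and the upper bound $\lceil N-\log N\rceil$ of Bates and Sauermann \cite{BS}. Avoidance couplings on other graphs are studied by Infeld \cite{I} and by Bates and Podder \cite{BP}.

\section{Extending an avoidance coupling}\label{sec:ext}

Here we prove Theorem~\ref{thm:mono}. Let $U$ be a SAC of $k$ walks on $K_{N-1}$. After relabelling the vertices by a single independent uniform permutation, we may assume that every $U_t(j)$ is uniformly distributed.

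\subsection{Tokens and a hole}

Let $h=(h_t)_{t\in\Z}$ be a walk on $K_N$, which we call the \emph{hole}. At time $0$ place tokens numbered $1,\dots,N-1$, in increasing order, on the vertices other than $h_0$. When the hole moves from $h_{t-1}$ to $h_t$, the token on $h_t$ slides to $h_{t-1}$ and all other tokens stay put. Run forwards and backwards, this rule determines the position $f^h_t(x)$ of token $x$ at every time $t\in\Z$, and
\[
f^h_t:[N-1]\to[N]\setminus\{h_t\}\quad\text{is a bijection.}
\]
The rule says precisely that, for vertices $v\ne h_{t-1}$ and $v'\ne h_t$,
\begin{equation}\label{eq:token}
\begin{gathered}
\text{the token on $v$ at time $t-1$ is the token on $v'$ at time $t$}\\
\text{if and only if}\quad v=v'\ \text{ or }\ (v,v')=(h_t,h_{t-1}).
\end{gathered}
\end{equation}

Now let $H$ be a stationary simple random walk on $K_N$, independent of $U$. In round $t$, send walker $j$ to the token numbered $U_t(j)$:
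\[
W_t(j):=f^H_t\big(U_t(j)\big).
\]

\subsection{The extension is a SAC}

\emph{Avoidance.} If $W_t(i)=W_t(j)$, then $U_t(i)=U_t(j)$, since $f^H_t$ is injective. If $W_t(i)=W_{t-1}(j)$, then $U_t(i)=U_{t-1}(j)$, by \eqref{eq:token}. So $W$ inherits \eqref{eq:avoid} from $U$.

\medskip\noindent
\emph{The law of a walker.} Fix $j\in[k]$ and $T\ge1$, and restrict all sequences to the times $-T,\dots,T$. The token positions at these times depend only on the restricted hole. Let $\Omega_n$ be the finite set of walks on $K_n$ indexed by these times. It suffices to show that $W(j)$ is uniform on $\Omega_N$. Let $C$ be the set of pairs $(h,w)\in\Omega_N\times\Omega_N$ which never meet and never swap, that is,
\[
w_t\ne h_t\quad\text{and}\quad (w_{t-1},w_t)\ne(h_t,h_{t-1})\qquad\text{for all } t.
\]

For fixed $h\in\Omega_N$, the formula $w_t=f^h_t(u_t)$ is a bijection from all sequences $u$ of tokens to all sequences $w$ of vertices which never meet $h$. By \eqref{eq:token}, we have $u_{t-1}=u_t$ exactly when $w$ stays put or swaps with $h$ at step $t$. Hence $u$ is a walk if and only if $(h,w)\in C$, and so
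\[
(h,u)\mapsto(h,w)\quad\text{is a bijection from } \Omega_N\times\Omega_{N-1} \text{ onto } C.
\]
The pair $(H,U(j))$ is uniform on $\Omega_N\times\Omega_{N-1}$, so $(H,W(j))$ is uniform on $C$. But $C$ is unchanged when its two coordinates are exchanged. Therefore $W(j)$ has the same law as $H$, which is uniform on $\Omega_N$. \qed

\begin{rem}
The argument also gives the looped result \cite[Theorem 5.1]{AHMWW}. Take the $H_t$ independent and uniform, and move no token when the hole stays put. A vertex which holds a token at two consecutive times still holds the same one, which gives avoidance. The map $(h,u)\mapsto(h,w)$ is now a bijection from all pairs of sequences onto the pairs which never meet, and this set is again symmetric.
\end{rem}

\section{Partially ordered avoidance coupling}\label{sec:posac}

Let $R$ be a partial order on $[k]$. Following \cite{F}, we call $U$ an \emph{$R$-partially ordered avoidance coupling} ($R$-POSAC) if it satisfies \eqref{eq:srw} and there are random linear orders $\prec_t$ on $[k]$, each extending $R$, such that \eqref{eq:avoid} holds with $i\prec_t j$ in place of $i<j$. We regard $R$ also as an order on $[k+1]$, in which $k+1$ is incomparable with all other elements.

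\begin{thm}[Feldheim]\label{thm:posac}
If $K_{N-1}$ admits an $R$-POSAC of $k$ walks, then $K_N$ admits an $R$-POSAC of $k+1$ walks.
\end{thm}

\begin{proof}
Define $W$ as in Section~\ref{sec:ext}, with $H$ independent of both $U$ and the orders. The argument given there shows that $W$ is an $R$-POSAC of $k$ walks with the same orders. As in \cite{F}, add the hole as a walker, $W_t(k+1):=H_t$. It is a simple random walk, and $H_t\ne W_t(j)$ for all $j\in[k]$.

At most one $b\in[k]$ has $W_{t-1}(b)=H_t$. Insert $k+1$ into $\prec_t$ immediately after $b$, or in first place if there is no such $b$. Then no walker who moves after $k+1$ is waiting at $H_t$. It remains to check that no walker $i$ who moves before $k+1$ steps onto $H_{t-1}$. For such an $i$, the walker $b$ exists and $i\preceq_t b$. If $W_t(i)=H_{t-1}$, then \eqref{eq:token} gives $U_t(i)=U_{t-1}(b)$. This is impossible for $i=b$ because $U(b)$ is a walk, and for $i\prec_t b$ because $U$ is an $R$-POSAC.
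\end{proof}

\end{document}
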